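# A short proof that one polygon simulates any tile assembly system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Demaine, Fekete, Patitz, Schweller, Winslow and Woods proved that every singly seeded system of the abstract Tile Assembly Model (aTAM) at temperature τ ≥ 2 is simulated by one polygonal tile, at the same temperature, starting from one copy of that tile. We give a short, self-contained proof. A subdivision of the square grid into vertices, edges and faces replaces their 3×3 gadget and its case analysis. The scale drops from 3 to 2, and the number of sides drops from quadratic to linear in the number of tile types.

## 1. The theorem

### Definitions

An *aTAM tile* t is a unit square, which may only be translated, with a glue t_d on side d for each axis direction d. A *polygonal tile* is a simple polygon whose boundary is divided into arcs, called *sides*, each with a glue. It may be translated, rotated and reflected arbitrarily. Every glue has an integer strength ≥ 0.

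In both models, an *assembly* is a set of tiles with disjoint interiors. Two sides *bond* if they coincide and have the same glue. An assembly is *τ-stable* if every cut breaks bonds of total strength at least τ. A *system* (T, τ, σ) has a finite tile set T and a finite τ-stable seed σ. It grows by repeatedly attaching a tile whose bonds have total strength at least τ. We write →\* for growth, and call the assemblies grown from σ *producible*.

Draw ℤ² as the triangular lattice, with (1,0) and (0,1) as unit vectors at 120°. Its points are *cells*. Each cell has six neighbours at distance 1, in the four *axis directions* ±(1,0), ±(0,1) and in the directions ±(1,1). At scale c, the *block* of x ∈ ℤ² is cx + {0,…,c−1}².

Following [1], a system *simulates* an aTAM system Γ at scale c if the contents of each block can be decoded, by a fixed rule, as a tile of Γ or as empty, so that the resulting map φ satisfies the following for all producible π.

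- **(S1)** The assemblies φ(π) are exactly the producible assemblies of Γ.
- **(S2)** Each nonempty block of π represents a tile, or is adjacent in an axis direction to a block that does.
- **(S3)** If π →\* π′, then φ(π) →\* φ(π′).
- **(S4)** If φ(π) →\* α, then π →\* π′ for some π′ with φ(π′) = α.

It suffices to check (S3) and (S4) for single steps. Together they imply (S1) when the seed represents the seed.

As in [1], polygonal assemblies are read up to isometry. For a one-tile seed, this means that the first bond fixes the grid: a bonded pair of identical tiles does not record which was the seed.

> **Theorem 1.** Let T be an aTAM tile set and let τ ≥ 2.
>
> **(a)** For every one-tile seed σ there is a polygonal tile P that, at temperature τ and starting from one copy of itself, simulates (T, τ, σ).
>
> **(b)** There is a polygonal tile P, depending only on T and τ, such that every system (T, τ, σ) is simulated by some system ({P}, τ, σ′).
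>
> In both cases the scale is 2 and P has O(|T|) sides.

Part (a) is the main result of [1], the Self-Seeding Single Tile Simulation theorem. Part (b) yields their universal tile (Section 4). The proof of Theorem 1 uses no outside results.

### Previous work and what is new

The simplest earlier proof I know is that of [1], although I could not search the literature. It gives scale 3 and O(|T|²) sides, in three stages:

1. Squares are simulated by 3×3 blocks of weakly glued hexagons. Neighbouring blocks compete for cells, and correctness is a case analysis over the number, position and strength of their inputs.
2. The hexagons are interleaved around one polygon, with bumps that exclude wrong orientations.
3. To obtain a one-tile seed, sides are marked as inputs or outputs, using a second family of bumps.

I keep three ideas from [1]: the triangular lattice, the interleaving, and the use of a neighbour to block the one strong glue. Minimal input sets and input/output marking come from Cannon et al. [2].

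The new ingredient is the 2×2 construction of Section 2, which uses inputs and outputs from the start. Competition for cells then becomes harmless. A face cell carries no information, and an edge cell is contested only when both of its endpoints are already tiled. So the case analysis disappears. Stages 2 and 3 also merge into one construction with one tooth shape, for which we explicitly exclude attachments off the lattice.

## 2. Subdividing the grid

The *class* of a cell is its residue modulo 2. Cells of class (0,0) are *vertex cells*, those of class (1,1) are *face cells*, and the rest are *edge cells*. The two vertex cells adjacent to an edge cell are its *endpoints*. Blocks have scale 2.

We use the non-rotating hexagons in the table below. Each side is labelled with a glue of T or is *blank*. A *piece* is a hexagon together with one permitted choice of *input* sides. Its other sides are *outputs*.

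| Hexagon | Class | Non-blank labels | Permitted inputs |
|---|---|---|---|
| vertex, for each t ∈ T | (0,0) | t_d on each axis side d | an inclusion-minimal set of axis sides of total strength ≥ τ, plus one blank side if that set is a singleton |
| edge, for each glue g | e = (1,0) or (0,1) | g on sides ±e | one side labelled g and one blank side |
| face | (1,1) | none | two sides, at least one facing a cell of its own block |

Thus a side is non-blank exactly when it lies between a vertex cell and an edge cell.

A *move* puts a piece on an empty cell of its class, provided each of its inputs faces an output with the same label.

The *start configuration* C₀ depends on the part of the theorem.

- In case (a), put the seed's vertex hexagon at (0,0), and the edge hexagon for its east glue at (1,0).
- In case (b), fill the block of each seed tile with its vertex hexagon, the edge hexagons for its east and north glues, and the face hexagon.

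These *start pieces* have no inputs and are not used in moves. Their sides that face other start pieces are *joints*, and their remaining sides are outputs.

For a configuration C reachable from C₀ by moves, let φ(C) have tile t at x when cell 2x holds the vertex hexagon for t.

**Lemma 2.** *Reachable configurations, growing by moves, satisfy (S1)–(S4).*

*Proof.* The following hold in C₀ and are preserved by every move.

1. Every side facing an empty cell is an output.
2. Every edge piece carries the glue that the tile at one of its endpoints presents to it.
3. Every vertex piece is adjacent to an edge piece.
4. Every face piece shares its block with another piece.

*(S2).* By 4, a nonempty block with no vertex piece contains an edge piece. By 2, an axis-adjacent block then represents a tile.

*(S3).* Only vertex moves change φ. Suppose a piece for t is placed at 2x. For each non-blank input d, the edge piece at 2x+d carries t_d. Since 2x was empty, 2 shows that the tile at x+d presents this glue. These glues have total strength at least τ, so t can attach at x.

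*(S4).* Let v be an occupied vertex cell. The cells marked 1,…,5 below are v plus (0,−1), (1,0), (1,1), (0,1), (−1,0). The face cells marked f are v ± (1,−1), and V marks the four nearest vertex cells.

```
        V
      f   4   3
    V   5   v   2   V
          .   1   f
                V
```

The numbered cells form a path of neighbours of v, and one of them is occupied, by invariant 3. An empty cell next to an occupied one on this path can be filled, using that cell and v as inputs. So we can fill the whole path. Each f, if empty, can then be filled from its two numbered neighbours, one of which (cell 1 or cell 5) is in its own block. These moves do not change φ. Afterwards, all four edge cells at v are occupied, and every V is adjacent to a face piece.

Now suppose t can attach to φ(C) at x. Make these moves around every occupied vertex cell 2(x+d), with d an axis direction. As 2x is empty, invariant 2 shows that the edge piece at 2x+d carries the glue presented by the tile at x+d. Also, 2x is adjacent to a face piece. Choose a minimal set of matching sides of t with strength at least τ. If it is a singleton, add the side facing that face piece. The piece for t with these inputs can be placed at 2x.

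Finally, φ(C₀) = σ, so (S1) follows. ∎

**Weights.** Give the blank label weight τ−1. Give a glue of strength s the weight max(1, min(s, τ−1)). All weights lie between 1 and τ−1, and:

> **(W)** The inputs of each piece in the table have total weight at least τ, and no proper subset of them does.

Indeed, an input set containing a blank is a pair, so (W) is immediate. Any other input set is a minimal set of at least two glue sides. Their strengths already lie between 1 and τ−1, and so equal their weights.

## 3. Putting all pieces on one polygon

### Construction

Number the pieces 0,…,m−1, including the start pieces. In case (a) there are two start pieces. In case (b) include every hexagon with every possible set of joints, so that the list does not depend on σ. In both cases m = O(|T|).

Choose a *key side* for each piece: an input if it has one, its joint if it is a start piece in case (a), and any side otherwise.

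Let the *core* K be a regular 6m-gon of inradius ½, with sides numbered 0,…,6m−1 counterclockwise. Assign sides i, i+m, …, i+5m to the six sides of piece i, in counterclockwise order starting from its key side. The key sides are therefore the consecutive sides 0,…,m−1.

Obtain P by bending each side AB of K, directed counterclockwise, into two segments that meet at an *apex*. There are two shapes:

- a *tooth*, whose apex is ε outside the point one third of the way from A to B;
- a *notch*, whose apex is ε inside the point two thirds of the way from A to B.

For a piece of class κ, the side with direction d and label a is made as follows. Classes are taken modulo 2.

| Side | Shape | Glue | Strength |
|---|---|---|---|
| input | tooth | (a, κ, d) | weight of a |
| output | notch | (a, κ+d, −d) | weight of a |
| joint | tooth if d ∈ {(1,0), (1,1), (0,1)}, otherwise notch | ★ | τ in case (a), τ−1 in case (b) |

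A copy of P *shows piece i at cell z* if it is centred at z, is unreflected, and has the six sides assigned to i pointing in their own directions. Call these sides *active*. They are its only sides that point in lattice directions, so the orientation determines the piece.

Choose ε > 0 small enough for three conditions to hold.

- Each apex lies strictly within the angle that its side subtends at the centre. Then P is a simple polygon.
- A copy showing a piece at z lies, except for its active teeth, in the Voronoi hexagon of z. This is possible because the active sides of K lie on the sides of that hexagon, while the relative interiors of the other sides lie strictly inside it.
- δ < 1−2ε, where δ = 2 sin(π(m−1)/(6m)) < 1.

### Three geometric facts

**(G1)** *If two tiles of an assembly bond, a tooth meets a notch, their cores share the corresponding side, and they have the same handedness. Their centres differ by the unit normal of that side. In particular, they have only one bond.*

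Coincident sides have the same endpoints and apex. Two teeth, or two notches, would occupy the same sector at the apex and overlap. So a tooth meets a notch, and the cores lie on opposite sides of the common segment. The one-third point of one core is then the two-thirds point of the other exactly when the tiles have the same handedness. This also shows that a tooth and a notch in this position do coincide.

**(G2)** *In an assembly, two distinct tiles cannot both bond to key sides of a third.*

The normals of the key sides span an angle of π(m−1)/(3m). By (G1), the two centres would be at most δ apart. Each tile contains the disc of radius ½−ε about its centre, so they would overlap.

**(G3)** *A point at distance 1 from two distinct cells is a cell.*

The two cells are at most 2 apart, hence at distance 1, √3 or 2. They then have respectively two, two or one common lattice neighbours. These exhaust the intersection of the two unit circles.

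### Attachments are exactly moves

For a reachable configuration C, let P(C) be the set of copies of P that show its pieces.

**Lemma 3.** *P(C) is an assembly, and its possible attachments are exactly the moves from C.*

*Proof.* Every active tooth is an input or a joint, so it exactly fills a notch of the neighbouring tile. Apart from these teeth, each tile lies in its own Voronoi hexagon. Hence P(C) has no overlaps.

By the glue table, every input and every joint in P(C) is bonded. Applying these observations to the configuration after a move, and using (W), shows that every move is an attachment.

Conversely, suppose a copy Q of P attaches to P(C), in any position and orientation.

*Each bond of Q has strength less than τ.* The only possible exception is ★ in case (a). There ★ occurs only on key sides, and every old tile is already bonded along the key side of the piece it shows. So (G2) excludes a ★-bond with Q.

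*Q is centred on an empty cell.* By the previous step and (G1), Q bonds to at least two different tiles. By (G3), its centre is a cell z. That cell is empty because Q overlaps nothing.

*Q performs a move.* Consider any bond of Q, say with the tile at z+d. That tile's side points in the lattice direction −d, so it is active. It faces an empty cell, so it is an output, with glue (a, z mod 2, d), where a is its label.

By (G1), Q is unreflected and meets this output with a tooth carrying the same glue. Such a tooth is the input, with label a and direction d, of a piece of class z mod 2. The tooth does point in direction d, so Q shows that piece at z.

Thus every bond of Q joins an input of the piece it shows to an output with the same label. These inputs have total weight at least τ, so by (W) they are all of its inputs. The attachment is therefore a move. ∎

### Proof of Theorem 1

By Lemmas 2 and 3, growth from P(C₀) simulates (T, τ, σ) at scale 2. The tile has 6m = O(|T|) sides. It remains to check the seeds.

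**(a)** Start with one copy of P, showing the start vertex piece. It represents σ. By (G1), a second copy can make only one bond with it, so that bond must use ★, the only glue of strength τ. The tile has exactly one ★-tooth and one ★-notch. By (G1), the resulting pair is therefore congruent to P(C₀). This attachment is possible, and the pair still represents σ. No further ★-bond ever forms, so this bond identifies the grid in every later assembly.

**(b)** Take σ′ = P(C₀). Any two adjacent start pieces bond with strength τ−1. Since σ is connected, a cut either splits a block or separates two whole axis-adjacent blocks. The contact graph of a block is two triangles sharing an edge, and axis-adjacent blocks have three contacts. So every cut has strength at least 2(τ−1) ≥ τ, and σ′ is τ-stable. ∎

## 4. The universal tile

As in [1], a universal tile follows from the intrinsic universality theorem of Doty et al. [3]:

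> There is a finite aTAM tile set U such that every aTAM system is simulated, at some scale, by a system (U, 2, σ).

Later work [4] demands (S4) only of suitable representatives π of each assembly, and the cited theorem should be read that way. The corollary, here as in [1], inherits this reading. Theorem 1 needs no such qualification.

**Corollary 4.** *There is one polygonal tile that, at temperature 2 and from a suitable stable seed, simulates any given singly seeded aTAM system Γ.*

*Proof.* Take the tile of Theorem 1(b) for U at temperature 2, and compose the decodings. Conditions (S1) and (S3) compose. Every growth sequence of U can be followed from every polygonal representative, so (S4) holds at a polygonal assembly whenever it holds at the U-assembly it represents.

Condition (S2) needs a precaution, because each simulation may spill into a neighbouring block. We make room by first stretching Γ = (T, τ, σ) into an aTAM system Γ⁺.

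For each glue g and axis direction d, create glues (g,d,0),…,(g,d,4). The last has the strength of g, and the others have strength τ. The tiles of Γ⁺ are:

- *wire tiles*, with input (g,d,i−1) on side −d, output (g,d,i) on side d, and strength 0 elsewhere, for 1 ≤ i ≤ 4;
- a *copy* of each t ∈ T for each minimal set S of its sides of strength at least τ, with input (t_d,−d,4) on each side d ∈ S and output (t_d,d,0) on each side d ∉ S.

The seed is a copy of the seed tile with S = ∅, at the centre of a 5×5 block.

Outputs bond only to inputs. By induction and minimality, every tile attaches by all its inputs, so no input is ever exposed. Hence copies sit at block centres and send their glues along wires to the neighbouring centres. A wire towards an empty centre is never obstructed. So Γ⁺ simulates Γ, and all its tiles lie on segments from an occupied centre to a neighbouring centre.

Apply the composed simulation to Γ⁺. By (S2) for its two stages, every polygon lies over a Γ⁺-position within distance 2 of such a segment. That position is in the 5×5 block of one of the segment's ends, which gives (S2) for Γ. ∎

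## References

[1] E. D. Demaine, M. L. Demaine, S. P. Fekete, M. J. Patitz, R. T. Schweller, A. Winslow, D. Woods. *One tile to rule them all: simulating any Turing machine, tile assembly system, or tiling system with a single puzzle piece.* arXiv:1212.4756, 2012. Conference version in ICALP 2014.

[2] S. Cannon, E. D. Demaine, M. L. Demaine, S. Eisenstat, M. J. Patitz, R. T. Schweller, S. M. Summers, A. Winslow. *Two hands are better than one (up to constant factors).* STACS 2013.

[3] D. Doty, J. H. Lutz, M. J. Patitz, R. T. Schweller, S. M. Summers, D. Woods. *The tile assembly model is intrinsically universal.* FOCS 2012.

[4] P.-É. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow, D. Woods. *Intrinsic universality in tile self-assembly requires cooperation.* SODA 2014.
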